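\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\MZ}{M_{Z'}}
\newcommand{\mc}{m_\chi}
\begin{document}

\title{Non-Resonant $B-L$ Neutralino Dark Matter with a Decoupled $Z'$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the lightest $B-L$ neutralino of the supersymmetric $U(1)_{B-L}$
model can have the observed thermal abundance with no resonance and no
coannihilation, even when the $Z'$ is far above the TeV scale. An approximate
$R$ symmetry keeps a mixture of the $B-L$ gaugino and an extra Higgsino light.
Its coupling to the extra Higgs bosons $h'$ and $A'$ stays of gauge strength as
$\MZ$ is raised. If these bosons are tuned to be lighter than the neutralino,
$s$-wave annihilation into $h'A'$ fixes the abundance. We obtain the thermal
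mass in closed form. Its tree-level maximum in this limit is
$14.8\,g_{B-L}^2$~TeV, which is $4.4$ times what the $h'h'$ channel alone
allows. The solution extends from $\MZ=10$~TeV to about $10^8$~GeV, compared
with a few TeV in earlier studies, and it lies below the LZ limit on direct
detection.
\end{abstract}

\maketitle

\section{Introduction}

Gauging baryon minus lepton number is an economical way to address both
neutrino masses and dark matter (DM) in supersymmetry (SUSY). Anomaly
cancellation calls for three right-handed neutrinos, and breaking $B-L$ by two
units leaves the lightest supersymmetric particle (LSP) stable. The model
\cite{KM,OPS} has three neutralinos beyond those of the minimal supersymmetric
standard model (MSSM): the gaugino $\widetilde Z_{B-L}$ and the Higgsinos
$\widetilde\chi_{1,2}$. Khalil and Okada \cite{KO} proposed them as DM. Treating
the LSP as a pure state, with a second neutralino $30$~GeV above it, they
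obtained the measured abundance for masses of about $100$--$200$~GeV.

Dilepton data have since pushed the gauge boson $Z'\equiv Z_{B-L}$ to about
$5$~TeV for couplings of electroweak size \cite{LHC}, and the $B-L$ neutralinos
have turned out to be overabundant in most of the parameter space. Basso,
O'Leary, Porod and Staub \cite{Basso} recovered the right density through Higgs
and $Z'$ resonances, sfermion coannihilation, and $t$-channel neutralino
exchange. The last of these is the closest precedent of our mechanism, but the
pseudoscalars are heavy in their constrained model. Abdallah and Khalil
\cite{AK}, also with a heavy pseudoscalar, found no $s$-wave annihilation and
only a few allowed points. The solutions in later scans rely largely on $Z'$ or
Higgs funnels \cite{DR,vB}. All these studies, like that of a singlet extension
in Ref.~\cite{Ahmed}, concern a $Z'$ at the TeV scale. It is therefore natural
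to ask whether $B-L$ neutralino DM survives if the $Z'$ is much heavier.

In this paper we show that it does. We identify a limit in which the
self-annihilation cross section of the LSP is $s$-wave and, at tree level,
independent of $\MZ$. The observed abundance is obtained for
\be
\mc\simeq 12.9~{\rm TeV}\times g_{B-L}^2
\left(\frac{2\mu'\MZ}{\mu'^2+\MZ^2}\right)^{2}\sqrt F ,
\label{main}
\ee
where $\mu'$ is the mass parameter of the extra Higgsinos and $F$ is a kinematic
factor, which lies between $1$ and $3\sqrt3/4$ for $m_{A'}\le0.95\,\mc$. No field
is added to the model. The price is a tuning of the extra Higgs potential,
similar to that of the electroweak scale. We treat the soft terms as free
low-energy parameters and do not assume that they are universal.

Several ingredients are known from other settings. Annihilation of Majorana
fermions into a scalar and a pseudoscalar proceeds in the $s$-wave
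\cite{DN,NT,GIM}. Freeze-out into unstable singlets is the secluded mechanism of
Ref.~\cite{PRV}. The $R$ symmetry that we use extends that of split SUSY
\cite{split}. What is new, to our knowledge, is that the $B-L$ model contains
such a sector for any $\MZ$, with a coupling fixed by $g_{B-L}$, together with
the resulting mass formula and bound.

Section II derives the light spectrum and its couplings, and Section III the
annihilation cross section. Section IV treats radiative corrections and thermal
contact with the Standard Model (SM). The relic abundance is obtained in
Section V and the detection rate in Section VI. We conclude in Section VII.

\section{$U(1)_{B-L}$ SUSY Model with a Heavy $Z'$}

We use the fields and charges of Ref.~\cite{KO}. The singlets $\chi_1$ and
$\chi_2$ have $B-L$ charges $-2$ and $+2$, and
\be
W=W_{\rm MSSM}+Y_\nu LH_uN^c+Y_NN^cN^c\chi_1-\mu'\chi_1\chi_2 .
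\ee
We write $g\equiv2g_{B-L}$ and $\langle\chi_i\rangle=v'_i/\sqrt2$, with
$v'_1=v's_\theta$, $v'_2=v'c_\theta$, $s_\theta=\sin\theta$ and
$c_\theta=\cos\theta$. Then $\MZ=gv'$. Gauge kinetic mixing adds a coupling
$\tilde gY$ of the $Z'$ to hypercharge. Our reference values are $g=0.55$ and
$|\tilde g|=0.14$, which unification gives for a TeV-scale $Z'$ \cite{DR}. We take
the parameters of the $B-L$ sector real and the bino--$\widetilde Z_{B-L}$ soft
mixing mass negligible. The MSSM gauginos and Higgsinos are placed at $3$~TeV or
above, well separated from the LSP. Their mixing with it is then small, and
$\tilde g$ matters only in Sections IV and VI.

The singlet potential is
\be
V=\mu_1^2|\chi_1|^2+\mu_2^2|\chi_2|^2-\mu_3^2(\chi_1\chi_2+{\rm h.c.})+\tfrac12D^2,
\qquad D=g(|\chi_2|^2-|\chi_1|^2)+\xi ,
\ee
with $\xi=\frac12\tilde g(|H_u|^2-|H_d|^2)$. In terms of
$m_{A'}^2=\mu_1^2+\mu_2^2$, the minimization conditions are
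\be
\mu_3^2=m_{A'}^2s_\theta c_\theta,\qquad
\mu_1^2-g\langle D\rangle=m_{A'}^2c_\theta^2,\qquad
\mu_2^2+g\langle D\rangle=m_{A'}^2s_\theta^2 .
\label{min}
\ee
Thus $\MZ$, $\theta$ and $m_{A'}$ can be traded for $\mu^2_{1,2,3}$. Up to terms
independent of $\chi_{1,2}$, Eq.~(\ref{min}) turns the potential into
\be
V=m_{A'}^2\,|c_\theta\chi_1-s_\theta\chi_2^*|^2+\tfrac12(D-\langle D\rangle)^2 ,
\label{squares}
\ee
so the vacuum is the absolute minimum in the singlet directions. For
$m_{A'}\ll\MZ$, the second term gives one scalar $H'$ the mass $\MZ$. The two
remaining physical fields leave $D$ unchanged at first order:
\be
\delta\chi_1=c_\theta S,\qquad \delta\chi_2=s_\theta S,\qquad
S=\frac{h'+iA'}{\sqrt2} .
\label{S}
\ee
The first term of Eq.~(\ref{squares}) gives them the masses $m_{A'}$ and
$m_{h'}=m_{A'}|\cos2\theta|$.

Now we consider the neutralinos. In the basis
$(\widetilde\chi_1,\widetilde\chi_2,\widetilde Z_{B-L})$, with gaugino mass $M'$,
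the field-dependent mass matrix is
\be
{\cal M}_3=\begin{pmatrix}0&-\mu'&-\sqrt2g\chi_1^*\\
-\mu'&0&\sqrt2g\chi_2^*\\
-\sqrt2g\chi_1^*&\sqrt2g\chi_2^*&M'\end{pmatrix}.
\label{M3}
\ee
In the vacuum, the first two rows of ${\cal M}_3n=mn$ give the unit eigenvector
\be
n\propto\Big(\MZ(\mu'c_\theta+ms_\theta),\;-\MZ(\mu's_\theta+mc_\theta),\;
\mu'^2-m^2\Big),
\label{vec}
\ee
and the third row gives
\be
M'=m+\frac{\MZ^2}{2}\left[\frac{1+\sin2\theta}{\mu'-m}
-\frac{1-\sin2\theta}{\mu'+m}\right].
\label{char}
\ee
For $\sin2\theta<1$, the right-hand side rises from $-\infty$ to $+\infty$ on each
of the three intervals separated by $\pm\mu'$. Exactly one eigenvalue therefore
has $|m|<|\mu'|$. This state is our LSP, $\chi\equiv\chi^0_1$, with $\mc=|m|$.

By Eq.~(\ref{vec}), the gaugino fraction $f=n_3^2$ of any eigenstate obeys
\be
\frac{f}{1-f}=\frac{(\mu'^2-m^2)^2}{\MZ^2(\mu'^2+m^2+2\mu'm\sin2\theta)}
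\le\frac{(|\mu'|+|m|)^2}{\MZ^2}.
\label{frac}
\ee
This shows why the spectrum of Ref.~\cite{KO} has to be replaced. Two $B-L$
neutralinos at $130$ and $160$~GeV require $|\mu'|\le160$~GeV. Already for
$\MZ=1.2$~TeV both then have $f<0.07$, whereas the annihilation into extra Higgs
bosons was computed there with one of them a pure gaugino.

Inserting Eq.~(\ref{S}) in Eq.~(\ref{M3}) and projecting on $n$, one finds, in
two-component notation,
\be
-{\cal L}=\tfrac12\,(m+\sqrt2\,yS^*)\,\chi\chi+{\rm h.c.},\qquad
y=2g\,n_3(s_\theta n_2-c_\theta n_1).
\label{Leff}
\ee
The Cauchy--Schwarz inequality gives $|y|\le2g\sqrt{f(1-f)}\le g$, so the coupling
vanishes for a pure state. Explicitly,
\be
y=-\frac{2g\MZ(\mu'^2-m^2)(\mu'+m\sin2\theta)}
{(\mu'^2-m^2)^2+\MZ^2(\mu'^2+m^2+2\mu'm\sin2\theta)} .
\label{yexact}
\ee
For $\mc\ll|\mu'|$, with $\tan\phi\equiv|\mu'|/\MZ$, these results reduce to
\be
f=\sin^2\phi,\qquad |y|=g\sin2\phi,\qquad
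m=M'\sin^2\phi-\mu'\sin2\theta\cos^2\phi .
\label{limit}
\ee
The coupling depends only on the ratio $\mu'/\MZ$. It does not decouple, and it
reaches its largest possible value $g$ at $|\mu'|=\MZ$.

It remains to keep $\mc$ small while $\mu'$ and $\MZ$ are large. At
$\tan\theta=1$ this needs the cancellation $M'\mu'\simeq\MZ^2$ noted in
Ref.~\cite{Basso}. At large $\tan\theta$ it follows from a symmetry. Assign $R=0$
to $\chi_1$ and $H_{u,d}$, $R=2$ to $\chi_2$, and $R=1$ to the matter superfields.
This symmetry allows $\mu'$, $v'_1$ and the scalar soft masses. It forbids the
gaugino masses, $\mu$, the $A$-terms, $\mu_3^2$ and $v_2'$. The fermions
$\widetilde Z_{B-L}$ and $\widetilde\chi_2$ have $R=1$, and only
$\widetilde\chi_1$ has $R=-1$. One combination of the first two forms a Dirac
fermion of mass $(\mu'^2+\MZ^2)^{1/2}$ with $\widetilde\chi_1$, and the other is
massless. We therefore study the limit
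\be
\MZ\sim|\mu'|\sim\widetilde m\;\gg\;\mc,\qquad
|M'|,\;gv'_2,\;m_{A'}\lesssim{\cal O}(\mc),
\label{regime}
\ee
where $\widetilde m$ is the mass of the sfermions and of the heavy MSSM Higgs
doublet. Soft masses above $\MZ/2$ overcome the sfermion $D$-terms,
$\frac14Y_{B-L}\MZ^2\cos2\theta$. In this limit $m_{h'}=m_{A'}$ and
$V=m_{A'}^2|S|^2$. The phases of $m$ and $y$ can then be absorbed in $\chi$ and
$S$, and we take both positive from now on.

The symmetry does not protect $m_{A'}$. Keeping it light requires a cancellation
of order $m_{A'}^2/\MZ^2$ in $\mu_1^2+\mu_2^2$, about one percent at $\MZ=10$~TeV.
For much larger $\MZ$, gaugino loop corrections to $\mu_3^2$ must in general be
cancelled as well.

\section{LSP Annihilation Cross Section}

In the limit (\ref{regime}) the LSP annihilates into $h'A'$, $h'h'$ and $A'A'$ by
its own exchange in the $t$ and $u$ channels. With the external spinors removed,
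these amplitudes are of order $y^2/\mc$. All other tree diagrams are of order
$g^2\mc/\MZ^2$, for the following reasons. (i) $Z'$ and sfermion exchange carry a
heavy propagator. (ii) The $H'$ couples to $|S|^2$ with strength $g\MZ$, but its
coupling to $\chi\chi$ violates $R$ and is of order $g\mc/\MZ$. (iii) In heavy
neutralino exchange, the mass term of the propagator generates
$S^{*2}\chi\chi/\MZ$. This operator violates $R$ and costs another factor
$\mc/\MZ$. (iv) The cubic couplings of $S$ from Eq.~(\ref{squares}) are of order
$m_{A'}^2v'_2/v'^2$. The relative error from dropping these diagrams is thus of
order $(g\mc/y\MZ)^2$.

Let $p_{1,2}$ be the incoming momenta and $k$ the momentum of the first outgoing
boson, with $t=(p_1-k)^2$, $u=(p_2-k)^2$ and
\be
P_\pm=\frac1{t-\mc^2}\pm\frac1{u-\mc^2}.
\ee
The vertices from Eq.~(\ref{Leff}) are $y$ for $h'$ and $iy\gamma_5$ for $A'$.
After using the Dirac equation, the amplitudes are, up to overall signs,
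\begin{align}
{\cal A}_{h'A'}&=y^2P_+\,\bar v(p_2)\,i\gamma_5(2\mc-k\!\!\!/\,)\,u(p_1),\nonumber\\
{\cal A}_{h'h'}&=y^2\,\bar v(p_2)\,(2\mc P_+-P_-k\!\!\!/\,)\,u(p_1),\label{amps}\\
{\cal A}_{A'A'}&=y^2P_-\,\bar v(p_2)\,k\!\!\!/\,u(p_1).\nonumber
\end{align}
Let ${\bf p}$ and ${\bf k}$ be the center-of-mass three-momenta of $p_1$ and $k$,
and let $K=(p_1\cdot k)(p_2\cdot k)$. The spin sums are
\begin{align}
\textstyle\sum|{\cal A}_{h'A'}|^2&=8y^4P_+^2\left[K+\mc^2(m_{A'}^2-m_{h'}^2)
-m_{h'}^2{\bf p}^2\right],\nonumber\\
\textstyle\sum|{\cal A}_{h'h'}|^2&=y^4\left[32\mc^2P_+(P_+{\bf p}^2
-P_-\,{\bf p}\cdot{\bf k})+2P_-^2(4K-m_{h'}^2s)\right],\label{sums}\\
\textstyle\sum|{\cal A}_{A'A'}|^2&=2y^4P_-^2(4K-m_{A'}^2s).\nonumber
\end{align}
With $v$ the velocity of one LSP in the rest frame of the other \cite{GG},
\be
\sigma v=\frac{2|{\bf k}|}{\sqrt s}\,
\frac{\langle\sum|{\cal A}|^2\rangle_{\rm angle}}{64\pi(s-2\mc^2)}\simeq a+bv^2 ,
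\label{sv}
\ee
with an extra factor $1/2$ for identical bosons.

At threshold $P_-=0$ and $P_+=-4/(4\mc^2-m_{h'}^2-m_{A'}^2)$, so only $h'A'$
survives. The bracket in its spin sum equals $(4\mc^2+m_{A'}^2-m_{h'}^2)^2/16$.
Hence
\be
a=\frac{y^4F}{16\pi\mc^2},\qquad
F=\frac{|{\bf k}|}{\mc}\left(\frac{4\mc^2+m_{A'}^2-m_{h'}^2}
{4\mc^2-m_{A'}^2-m_{h'}^2}\right)^{2}.
\label{a}
\ee
To bound $F$, set $\rho=m_{h'}/m_{A'}\le1$ and
$\tau=2m_{h'}m_{A'}/(4\mc^2-m_{h'}^2-m_{A'}^2)$. The channel is open for
$0<\tau<1$, and
\be
\rho F=\sqrt{1-\tau^2}\;\frac{2(\rho+\tau)^2}{2\rho+\tau(1+\rho^2)} .
\ee
The last fraction is at most $1+\tau$, because
\be
(1+\tau)[2\rho+\tau(1+\rho^2)]-2(\rho+\tau)^2
=(1-\rho)(1-\tau)[2\rho+\tau(1+\rho)]\ge0 .
\ee
Since $(1+\tau)\sqrt{1-\tau^2}$ is largest at $\tau=1/2$, we obtain
\be
F\le\frac{3\sqrt3}{4}\,\frac{m_{A'}}{m_{h'}},
\label{Fbound}
\ee
with equality at $m_{h'}^2=m_{A'}^2=\frac23\mc^2$.

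Now we turn to the velocity dependence for $m_{h'}=m_{A'}$. Put
$q=1-m_{A'}^2/\mc^2$ and use units $\mc=1$. Then ${\bf p}^2\simeq v^2/4$,
$s=4+4{\bf p}^2$, ${\bf k}^2=q+{\bf p}^2$ and
$K=(1+{\bf p}^2)^2-({\bf p}\cdot{\bf k})^2$. The propagator denominators are
$-(1+q+2{\bf p}^2)\pm2\,{\bf p}\cdot{\bf k}$. Expanding Eqs.~(\ref{sums}) and
(\ref{sv}) to first order in ${\bf p}^2$ gives
\be
F=\frac{4\sqrt q}{(1+q)^2},\qquad
\frac{b_{h'h'}}{a}=\frac{3+4q+2q^2}{6(1+q)^2},\qquad
\frac{b_{A'A'}}{a}=\frac{q^2}{6(1+q)^2},
\label{bhh}
\ee
\be
\frac{b_{h'A'}}{a}=\frac1{8q}-\frac38+\frac q6-\frac1{1+q}+\frac{2q}{3(1+q)^2}.
\ee
The sum of the three channels is
\be
\frac ba=\frac1{8q}-\frac38+\frac q6+\frac{3q^2+2q-3}{6(1+q)^2}.
\label{b}
\ee
It equals $0$, $-19/144$ and $0.51$ at $q=1$, $1/3$ and $0.1$. We use the
expansion only for $q\gtrsim0.1$, away from the threshold.

\section{Constraints from Radiative Corrections and Thermal Equilibrium}

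For a very heavy $Z'$, the logarithm $L=\ln(\MZ/\mc)$ is large. The expansion
parameter is
\be
\epsilon=\frac{y^2L}{16\pi^2},
\ee
which for $y=0.55$ and $\mc=1.1$~TeV grows from $0.004$ at $\MZ=10$~TeV to
$0.022$ at $10^8$~GeV. We work to first order in $\epsilon$.

Equation (\ref{limit}) fixes $y$ at the scale $\MZ$. Below it, $S$ and $\chi$
each have anomalous dimension $y^2/16\pi^2$, and the vertex corrections from $h'$
and $A'$ cancel. Neglecting $\tilde g^2$ against $y^2$, the general result of
Ref.~\cite{MV} thus gives $16\pi^2\,dy/d\ln Q=3y^3$. This multiplies $a$ by
$1-12\epsilon$.

The light fermions, with mass matrix ${\cal M}$, also generate the potential
$\Delta V=L\,{\rm Tr}({\cal M}^\dagger{\cal M})^2/16\pi^2$ \cite{CW}. The relevant
entries are $\hat m=\mc+y(h'-iA')$ for $\chi\chi$, $-\mu$ for
$\widetilde H^0_u\widetilde H^0_d$, and
$a_{u,d}=\pm\tilde g\sqrt{f/2}\,H^{0*}_{u,d}$ for $\chi\widetilde H^0_{u,d}$. The
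terms of the trace that contain $\hat m$ are
$|\hat m|^4+4|\hat m|^2(|a_u|^2+|a_d|^2)-8\,{\rm Re}(\hat m\mu\,a_u^*a_d^*)$. In
terms of the SM-like doublet $\Phi$,
\be
\Delta V=\frac{L}{16\pi^2}\left\{|\hat m|^4+2f\tilde g^2|\Phi|^2
\left[|\hat m|^2+\sin2\beta\,{\rm Re}(\mu\hat m)\right]\right\}.
\label{dV}
\ee
The induced quartic is positive. The tadpole and the common mass shift are
absorbed in $\mu_3^2$ and $m_{A'}^2$.

The term $|\hat m|^4$ has two further effects. It splits the masses by
$m_{h'}^2-m_{A'}^2=8\epsilon\mc^2$. If $q$ is defined with the mean squared mass,
this multiplies Eq.~(\ref{a}) by $1-4\epsilon$. It also gives an $h'A'A'$ vertex
$8\epsilon y\mc$. The resulting $s$-channel $A'$ diagram changes the threshold
coefficient of $\bar v\,i\gamma_5u$ from $2y^2/[\mc(1+q)]$ to
\be
\frac{2y^2}{\mc(1+q)}-\frac{8\epsilon y^2}{\mc(3+q)} .
\ee
Together, the three corrections amount to
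\be
\sqrt a\;\to\;\sqrt a\left[1-\epsilon\left(8+\frac{4(1+q)}{3+q}\right)\right].
\label{LL}
\ee
The dependence on $\MZ$ is therefore only logarithmic. We omit corrections
without a large logarithm. These include $h'$ exchange between the incoming
particles, of relative size $y^2\mc/2\pi m_{h'}$, or about $6\%$ for $y=0.55$ and
$q=1/3$.

The standard freeze-out calculation also requires $h'$ and $A'$ to stay in
equilibrium with the SM plasma. A non-relativistic boson of mass $m_{A'}$ and
width $\Gamma$ departs from its equilibrium density by a fraction of about
\be
\frac{m_{A'}}{T}\frac{H(T)}{\Gamma}=\frac{T}{m_{A'}}\frac{H(m_{A'})}{\Gamma},
\ee
where $H(T)$ is the Hubble rate. Since freeze-out occurs at $T\simeq\mc/25$, it is
enough to demand
\be
\Gamma_{h'},\;\Gamma_{A'}>H(m_{A'})\simeq1.2\times10^{-12}~{\rm GeV},
\label{contact}
\ee
where the number refers to $m_{A'}=0.9$~TeV. The model provides two ways to
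satisfy this condition.

(i) The first works even for $\tilde g=0$, as assumed in Ref.~\cite{KO}. The mass
$M_N$ of the lightest right-handed neutrino is proportional to $\chi_1$. By
Eq.~(\ref{S}), this neutrino couples to $h'$ and $A'$ with strength
$\kappa=M_N\cot\theta/v'\simeq M_Nv_2'/v'^2$, and
\be
\Gamma(h'\to NN)=\frac{\kappa^2m_{h'}\beta_N^3}{16\pi},\qquad
\Gamma(A'\to NN)=\frac{\kappa^2m_{A'}\beta_N}{16\pi},
\ee
with $\beta_N^2=1-4M_N^2/m_{A'}^2$. For $M_N=250$~GeV, Eq.~(\ref{contact})
requires $\kappa>3.4\times10^{-7}$. With $v'_2=2$~TeV and $g=0.55$, this holds up
to $\MZ\simeq600$~TeV. The neutrino is itself in equilibrium through $Y_\nu$ if
its effective seesaw mass exceeds about $10^{-3}$~eV \cite{BDP}. Both the solar
and the atmospheric mass scales do so.

(ii) The second way does not weaken as $\MZ$ grows. Equation (\ref{dV}) contains
the terms $(C_hh'+C_AA')|\Phi|^2$, with
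\be
C_h=\frac{Lf\tilde g^2y}{8\pi^2}\,(2\mc+\sin2\beta\,{\rm Re}\,\mu),\qquad
C_A=\frac{Lf\tilde g^2y}{8\pi^2}\,\sin2\beta\,{\rm Im}\,\mu .
\label{C}
\ee
They induce decays into $WW$, $ZZ$ and $hh$ with total widths
$C_{h,A}^2/8\pi m_{A'}$. Equation (\ref{contact}) becomes
$|C_{h,A}|>1.7\times10^{-4}$~GeV. For $f=1/2$, $|\tilde g|=0.14$, $y\ge0.5$ and
$L\ge6$, the prefactor in Eq.~(\ref{C}) exceeds $3.7\times10^{-4}$. Each of the two
mass combinations then has to exceed only $0.5$~GeV. For $|\mu|=3$~TeV and
$\tan\beta\le10$, a phase of $10^{-3}$ in $\mu$ is sufficient. Threshold
corrections at $\MZ$ add terms without the factor $L$, which could spoil the
condition only through an accidental cancellation.

Finally, the heavier superpartners should decay before the LSP freezes out, at a
time of about $10^{-10}$~s. In case (ii) the electroweak ones decay promptly
through $\tilde g$. In case (i) a state of mass $M$ decays through sfermion
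exchange, at a rate of order $g_Y^2g_{B-L}^2M^5/(1536\pi^3\widetilde m^4)$. This
is fast enough for $M=3$~TeV and $\widetilde m\le600$~TeV. The gluino lifetime is
about $4~{\rm s}\,(\widetilde m/10^9\,{\rm GeV})^4({\rm TeV}/M_3)^5$ \cite{GGS}.
It is short enough for $M_3=3$~TeV up to $\widetilde m\sim5\times10^6$~GeV, and
for $M_3=30$~TeV up to $10^8$~GeV. We stop at that scale because the measured
Higgs mass limits the sfermion masses of split SUSY to about $10^8$~GeV
\cite{GS}. The $B-L$ sector leaves the tree-level Higgs quartic unchanged, since
the singlets adjust to cancel $\xi$ in Eq.~(\ref{squares}).

\section{LSP Relic Abundance}

With Eq.~(\ref{contact}) satisfied, we can use the usual solution of the
Boltzmann equation, in the form adopted in Ref.~\cite{KO}:
\be
\Omega h^2\simeq\frac{8.76\times10^{-11}~{\rm GeV}^{-2}\;x_F}
{g_*^{1/2}\,(a+3b/x_F)},\qquad
x_F=\ln\frac{0.0955\,m_{pl}\,\mc\,(a+6b/x_F)}{(g_*x_F)^{1/2}} .
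\label{omega}
\ee
Here $m_{pl}=1.22\times10^{19}$~GeV and $g_*\simeq90$. For TeV masses
$x_F\simeq25$, and the measured value $\Omega h^2=0.12$ \cite{Planck} requires
\be
a+3b/x_F=\sigma_0\simeq1.9\times10^{-9}~{\rm GeV}^{-2}.
\label{s0}
\ee
By Eq.~(\ref{b}), the $b$ term is a correction of at most about $6\%$. Dropping
it, Eq.~(\ref{a}) gives
\be
\mc=y^2\sqrt{\frac{F}{16\pi\sigma_0}}=3.24~{\rm TeV}\times y^2\sqrt F .
\ee
Substituting $y=2g_{B-L}\sin2\phi$ yields Eq.~(\ref{main}). With
Eq.~(\ref{Fbound}), the tree-level thermal mass in the limit (\ref{regime}) obeys
\be
\mc\le14.8~{\rm TeV}\times g_{B-L}^2 .
\label{max}
\ee
The bound is reached at $|\mu'|=\MZ$ and $m_{A'}^2=\frac23\mc^2$. Smaller masses
are obtained by changing $\mu'/\MZ$. Each such choice is a point of the model,
since Eq.~(\ref{char}) supplies $M'$ and Eq.~(\ref{min}) the scalar parameters.

As an example, take
\be
g=0.55,\qquad \mu'=\MZ,\qquad M'=0,\qquad v'_2=2~{\rm TeV},\qquad
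m_{A'}=0.9~{\rm TeV}.
\label{bench}
\ee
Equation (\ref{limit}) gives $f=1/2$, $y=0.55$ and $\mc=gv'_2=1.1$~TeV. The limit
is already accurate at $\MZ=10$~TeV, where the exact Eqs.~(\ref{char}) and
(\ref{yexact}) give $\mc=1.10$~TeV and $|y|=0.994\,g$. At tree level one finds
$a=1.95\times10^{-9}$~GeV$^{-2}$, $x_F=24.7$ and $\Omega h^2\simeq0.12$. At fixed
$g(\MZ)$, Eq.~(\ref{LL}) multiplies the thermal mass by $1-9.6\,\epsilon$. The
abundance is thus kept by lowering $\mc$ and $m_{A'}$ by about $4\%$ for
$\MZ=10$~TeV, and by about $20\%$ for $\MZ=10^8$~GeV.

For comparison, suppose that $A'$ is heavy, as in Refs.~\cite{Basso,AK}. With a
heavy $Z'$ and heavy sfermions, the only unsuppressed channel away from
resonances is then $h'h'$. From Eq.~(\ref{bhh}),
\be
b_{h'h'}=\frac{y^4}{24\pi\mc^2}\,\frac{\sqrt q\,(3+4q+2q^2)}{(1+q)^4}.
\ee
The last factor has its maximum, $0.845$, at $q\simeq0.25$. With $y\le g$,
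Eq.~(\ref{s0}) gives $\mc\le3.4~{\rm TeV}\times g_{B-L}^2$. Opening the $h'A'$
channel therefore raises the largest rate at a given mass by a factor $19$, and
the largest mass by a factor $4.4$. The two bounds are compared in
Table~\ref{tab}.

\begin{table}[ht]
\begin{tabular}{|l|c|c|c|c|}\hline
$g_{B-L}$ & $0.2$ & $0.275$ & $0.4$ & $0.5$\\ \hline
$h'h'$ only (TeV) & $0.13$ & $0.25$ & $0.54$ & $0.84$\\ \hline
with $h'A'$ (TeV) & $0.59$ & $1.1$ & $2.4$ & $3.7$\\ \hline
\end{tabular}
\caption{Largest non-resonant thermal LSP mass at tree level. The corrections of
Section IV grow as $g_{B-L}^2$.}
\label{tab}
\end{table}

We add two remarks. (i) No degeneracy or pole condition is involved. Since
$1\le F\le1.30$ for $m_{A'}\le0.95\,\mc$, the tree-level thermal mass varies by
only $14\%$ over this range. Likewise $\sin^22\phi\ge0.64$ for
$\frac12\le|\mu'|/\MZ\le2$. (ii) At moderate $\tan\theta$, a light mixed LSP
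exists if $M'\mu'\simeq\MZ^2\sin2\theta$. Equations (\ref{limit}) and (\ref{a})
still hold at tree level, now with errors of first order in $\mc/\MZ$. By
Eq.~(\ref{Fbound}), the bound (\ref{max}) is then divided by
$|\cos2\theta|^{1/2}$. The loop analysis of Section IV does not cover that case,
because the $R$ symmetry is badly broken there.

\section{LSP Detection Rate}

The $Z'$ couples axially to the Majorana LSP and gives no spin-independent
scattering at zero velocity. Squark exchange is negligible in the limit
(\ref{regime}). The leading effect is Higgs exchange induced by $\tilde g$. We
write the effective coupling as $-\frac12y_hh\bar\chi\chi$. The low-energy theorem
(see, e.g., Ref.~\cite{CHPR}) gives $y_h=d\mc/dv_0$, where $v_0=246$~GeV and the
singlets follow their minimum. The cross section on a nucleon is
\be
\sigma^{SI}=\frac{m_r^2}{\pi}\left(\frac{y_hf_Nm_p}{v_0m_h^2}\right)^2
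\simeq5.9\times10^{-43}\,y_h^2~{\rm cm}^2,
\ee
where $m_r\simeq m_p$ is the reduced mass and $f_N\simeq0.3$.

There are three contributions to $y_h$. First, Eq.~(\ref{squares}) shows that a
change in $\xi=-\frac14\tilde gv_0^2\cos2\beta$ leaves $\theta$ and
$D=\frac12gv'^2\cos2\theta+\xi$ fixed. Hence
\be
\frac{d\ln\MZ}{dv_0}=\frac{g\tilde gv_0\cos2\beta}{2\MZ^2\cos2\theta},\qquad
\frac{\partial m}{\partial\ln\MZ}=2f(m-M').
\ee
Here $m$ is the signed eigenvalue of Eq.~(\ref{char}), and the second relation
follows from first-order perturbation theory and the third row of
${\cal M}_3n=mn$. Second, mixing with the MSSM Higgsinos through $a_{u,d}$ shifts
the LSP mass by $-f\tilde g^2v_0^2(\mc+\mu\sin2\beta)/[4(\mu^2-\mc^2)]$, for nearly
real $\mu$. Third, the coupling $C_h$ shifts $h'$ by $-C_hv_0\,\delta v_0/m_{h'}^2$.
Adding the magnitudes, with $|\cos2\theta|\simeq1$, gives
\be
|y_h|\lesssim\frac{fg|\tilde g|v_0|m-M'|}{\MZ^2}
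+\frac{f\tilde g^2v_0}{2(|\mu|-\mc)}+\frac{y|C_h|v_0}{m_{h'}^2}.
\ee

For the point (\ref{bench}), with $|\tilde g|=0.14$, $|\mu|=3$~TeV and
$10~{\rm TeV}\le\MZ\le10^8$~GeV, the three terms are below $2\times10^{-4}$,
$7\times10^{-4}$ and $8\times10^{-4}$. The last one is a leading-logarithmic
estimate. Therefore
\be
\sigma^{SI}\lesssim2\times10^{-48}~{\rm cm}^2 .
\ee
The LZ limit is $2.2\times10^{-48}$~cm$^2$ at its most sensitive mass, $40$~GeV,
and about an order of magnitude weaker at $1$~TeV \cite{LZ}. The LSP is thus
allowed without any cancellation among the three terms. The $Z'$ and the MSSM
superpartners lie above the LHC limits, and the mixing of $h'$ with the SM-like
Higgs boson is of order $10^{-3}$ or less.

Unlike the $p$-wave candidates of Ref.~\cite{AK}, this LSP still annihilates
today, with $\sigma v\simeq2.2\times10^{-26}$~cm$^3$/s, into four right-handed
neutrinos or four electroweak bosons. At $\mc\simeq1$~TeV this is more than ten
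times below the Planck bound
$f_{\rm eff}\,\sigma v/\mc<3.2\times10^{-28}$~cm$^3$\,s$^{-1}$\,GeV$^{-1}$
\cite{Planck}, for any deposition efficiency $f_{\rm eff}\le1$. Gamma-ray
observations are the natural test of the scenario. We have not computed the
photon spectra of these cascades or the limits on them.

\section{Conclusions}

We have shown that thermal $B-L$ neutralino DM needs neither a resonance, nor
coannihilation, nor a TeV-scale $Z'$. At large $\tan\theta$ an approximate $R$
symmetry keeps one gaugino--Higgsino mixture light. Its coupling to $h'$ and $A'$
is $4g_{B-L}|\mu'|\MZ/(\mu'^2+\MZ^2)$, which survives the decoupling of the gauge
boson. When these scalars are tuned to be light, $s$-wave annihilation gives the
observed abundance at the mass (\ref{main}). Its tree-level maximum is
$14.8\,g_{B-L}^2$~TeV, or $1.1$~TeV for $g_{B-L}=0.275$.

The leading radiative corrections depend only logarithmically on $\MZ$. Thermal
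contact with the SM is kept by decays into right-handed neutrinos up to $\MZ$ of
several hundred TeV, and beyond that by kinetic mixing and a small CP phase. The
relic density therefore allows $Z'$ masses up to the $10^8$~GeV set by the Higgs
mass, with a scattering cross section below the present LZ limit.

\end{document}
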